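\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\epsi}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\norm}[1]{{|#1|}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title{Sharp bounds for the nonrepetitive choice number of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vertex coloring of a graph is nonrepetitive if no simple path carries the same sequence of colors on its two halves. The Thue choice number $\pi_l(G)$ is the least $\ell$ such that $G$ has a nonrepetitive coloring from any lists of size $\ell$. Kozik and Micek (2013) proved that $\pi_l(T)=O(\Delta^{1+\epsi})$ for every fixed $\epsi>0$ and all trees $T$ of maximum degree $\Delta$, while a construction of Fiorenzi et al.\ (2011) gives trees with $\pi_l(T)=\Omega(\frac{\log\Delta}{\log\log\Delta})$. We close this gap by showing that the largest Thue choice number of a tree of maximum degree $\Delta$ is $(1+o(1))\frac{\log\Delta}{\log\log\Delta}$. More precisely, the least maximum degree of a tree with $\pi_l(T)>\ell$ is $\bigl(\Theta(\ell/\log\ell)\bigr)^{\ell}$.
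\end{abstract}

\maketitle

\section{Introduction}

A \emph{repetition} is a word $xx$ with $x$ nonempty, and a word is \emph{nonrepetitive} if none of its blocks of consecutive letters is a repetition. Thue \cite{Thu06} constructed nonrepetitive words of every length over three letters. Suppose instead that each letter has to come from its own list. Grytczuk, Przyby{\l}o and Zhu \cite{GPZ} showed that lists of size $4$ suffice, and a short proof by entropy compression was given in \cite{GKM}. A recent computer-assisted proof of Rosenfeld \cite{Ros26} brings the size down to $3$.

Alon, Grytczuk, Ha{\l}uszczak and Riordan \cite{AGHR02} carried these notions over to graphs. A coloring of the vertices of $G$ is \emph{nonrepetitive} if the colors along every simple path form a nonrepetitive word. The least number of colors in such a coloring is the \emph{Thue number} $\pi(G)$. It is at most $4$ for trees \cite{BGKNP07}, and it is bounded for graphs of bounded tree-width \cite{KP08} and for planar graphs \cite{DEJWW20}. See \cite{Woo21} for a survey.

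This paper concerns the list version. Let each vertex $v$ have a list of colors $L_v$. A coloring $f$ is \emph{chosen from} $\set{L_v}$ if $f(v)\in L_v$ for each $v$. The \emph{Thue choice number} $\pi_l(G)$ is the least $\ell$ such that a nonrepetitive coloring can be chosen from any lists of size at least $\ell$. Graphs of maximum degree $\Delta$ satisfy $\pi_l(G)\leq(1+o(1))\Delta^2$, see \cite{DJKW}. Unlike the Thue number, the Thue choice number is unbounded already on trees. Let $\Pi(\Delta)$ be the largest value of $\pi_l(T)$ over finite trees $T$ of maximum degree at most $\Delta$. All logarithms below are natural.

\begin{theorem}[Fiorenzi, Ochem, Ossona de Mendez and Zhu \cite{FOOZ11}; see \cite{KM13} for this form]\label{thm:FOOZ}
$\Pi(\Delta)=\Omega\bigl(\frac{\log\Delta}{\log\log\Delta}\bigr)$.
\end{theorem}

\begin{theorem}[Kozik and Micek \cite{KM13}]\label{thm:KM}
For each $\epsi>0$ we have $\Pi(\Delta)=O(\Delta^{1+\epsi})$.
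\end{theorem}

G\k{a}gol, Joret, Kozik and Micek \cite{GJKM16} later bounded $\pi_l(T)$ in terms of the pathwidth of $T$, and they recorded the gap between Theorems \ref{thm:FOOZ} and \ref{thm:KM} as an open problem. As far as we know, neither bound has been improved since. We determine $\Pi(\Delta)$ asymptotically.

\begin{theorem}\label{thm:main}
As $\Delta\to\infty$,
\[
\Pi(\Delta)=\frac{\log\Delta}{\log\log\Delta-2\log\log\log\Delta+O(1)}.
\]
In particular, $\Pi(\Delta)=(1+o(1))\frac{\log\Delta}{\log\log\Delta}$.
\end{theorem}

Theorem \ref{thm:main} follows from two bounds on the degree at which lists of a given size stop being sufficient. We have not optimized their constants, and we do not determine the $O(1)$ term above.

\begin{theorem}\label{thm:upper}
For all sufficiently large $\ell$, every tree $T$ of maximum degree at most $\bigl(\frac{\ell}{2000\log\ell}\bigr)^{\ell}$ satisfies $\pi_l(T)\leq\ell$.
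\end{theorem}

\begin{theorem}\label{thm:lower}
For all sufficiently large $\ell$, there is a tree $T$ of maximum degree at most $\bigl(\frac{2000\,\ell}{\log\ell}\bigr)^{\ell}$ with $\pi_l(T)>\ell$.
\end{theorem}

Here is the idea behind Theorem \ref{thm:upper}. A path in a rooted tree consists of two arms descending from its top vertex. If its colors form a repetition, then the longer arm contains the reversed color sequence of the shorter one. The proof of Theorem \ref{thm:KM} records where the shorter arm lies, which costs a factor of $\Delta$ per vertex. We do not locate that arm at all. Instead we mark a sparse random set of words, and we color the tree so that no path from the root spells a marked word. The longer arm can then exclude most repetitions on its own, because the shorter arm would have to spell a marked word. The few remaining ones are avoided greedily.

The greedy step (Lemma \ref{lem:greedy}) is a version of the weight argument of Miller \cite{Mil12}; see also its game form due to Rosenfeld and Shen \cite{RS25}. Forbidding words $xyx$ on vertical paths is an idea from \cite{KM13}. Letting one arm leave only a few candidates for the other arm to exclude was suggested by hat guessing strategies on complete bipartite graphs \cite{ABST20,BHKL08}. The proof of Theorem \ref{thm:lower} starts from the device of earlier lower bounds \cite{FOOZ11,GJKM16}, which is to offer so many lists that the neighbors of a vertex miss only a few colors. We add a feedback step, in which colors already known to be missing are put into the lists and so shorten them. The proofs below use no result from these papers.

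\section{Proofs}

All trees are finite and rooted, and the root has depth $1$. We write $[n]=\set{1,\ldots,n}$. For a word $w=w_1\ldots w_n$ we put $\norm{w}=n$, $w_{1..i}=w_1\ldots w_i$ and $\overline{w}=w_n\ldots w_1$. In a colored tree, the \emph{word of} a vertex $v$ is the sequence of colors on the path from the root to $v$.

Consider a tree with lists of size $\ell$ in which every vertex has at most $\Delta$ children. A \emph{position} is a pair $(v,w)$, where $w$ is the word of $v$ in some coloring chosen from the lists. A position $(v',w')$ \emph{extends} $(v,w)$ if $v'$ is $v$ or a descendant of $v$, and $w$ is a prefix of $w'$. At most $(\Delta\ell)^j$ positions of depth $\norm{w}+j$ extend $(v,w)$.

A \emph{trap} $\tau$ consists of integers $1\leq s_\tau<n_\tau$ and a set $B_\tau$ of words of length $n_\tau$. We want to avoid the words in $B_\tau$, and we start paying attention to them at depth $s_\tau$. For a position $(v,w)$ with $\norm{w}\leq n_\tau$ we define $N_\tau(v,w)$ as follows. If $\norm{w}=n_\tau$, it is $1$ when $w\in B_\tau$ and $0$ otherwise. If $\norm{w}<n_\tau$, then
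\begin{equation}\label{eq:rec}
N_\tau(v,w)=\max_{u\text{ a child of }v}\ \sum_{c\in L_u}N_\tau(u,wc),
\end{equation}
where the maximum is $0$ if $v$ is a leaf.

To unfold this recursion we define families $\cY_j(v)$ of sets of words of length $j$. The only member of $\cY_0(v)$ is the set consisting of the empty word. For $j\geq1$ and a leaf $v$, the only member of $\cY_j(v)$ is the empty set. In all other cases, the members of $\cY_j(v)$ are the sets $\set{cz: c\in L_u,\ z\in Y_c}$, where $u$ is a child of $v$ and $Y_c\in\cY_{j-1}(u)$ for each $c\in L_u$. Induction on $j=n_\tau-\norm{w}$ gives
\begin{equation}\label{eq:unfold}
N_\tau(v,w)=\max_{Y\in\cY_j(v)}\norm{\set{z\in Y: wz\in B_\tau}}.
\end{equation}
Each member of $\cY_j(v)$ has at most $\ell^j$ words, and $\norm{\cY_j(v)}\leq\Delta^{1+\ell+\cdots+\ell^{j-1}}$. It also follows that
\begin{equation}\label{eq:count}
N_\tau(v,w)\leq\norm{\set{w'\in B_\tau:\text{ some position }(v',w')\text{ extends }(v,w)}}.
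\end{equation}

Given a family of traps, we call a word \emph{safe} if none of its prefixes, itself included, belongs to any of the sets $B_\tau$.

\begin{lemma}\label{lem:greedy}
Fix a finite family of traps and an integer $k\geq1$, and put $\kappa=k/2$. Let $\cA$ be a set of positions that contains a position at the root and has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},noitemsep,topsep=1.5mm]
\item\label{it:thick} If $(v,w)\in\cA$ and $u$ is a child of $v$, then $(u,wc)\in\cA$ for at least $k$ colors $c\in L_u$.
\item\label{it:light} If $(v,w)\in\cA$ and $w$ is safe, then
\[
\sum_{\tau:\,s_\tau=\norm{w}}\kappa^{s_\tau-n_\tau}N_\tau(v,w)\leq\tfrac12.
\]
\end{enumerate}
Then there is a coloring chosen from the lists in which the word $w$ of every vertex $v$ is safe and satisfies $(v,w)\in\cA$.
\end{lemma}

\begin{proof}
Put
\[
\Phi(v,w)=\sum_{\tau:\,s_\tau\leq\norm{w}\leq n_\tau}\kappa^{\norm{w}-n_\tau}N_\tau(v,w).
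\]
We color from the root down. For each colored vertex $v$ with word $w$, we maintain that $(v,w)\in\cA$, that $w$ is safe, and that $\Phi(v,w)<1$. Words of length $1$ are safe, so by \ref{it:light} any position of $\cA$ at the root is a valid start.

Suppose that $(v,w)$ has the three properties. Let $d=\norm{w}$ and let $u$ be a child of $v$. For $c\in L_u$ put
\[
\Psi(c)=\sum_{\tau:\,s_\tau\leq d<n_\tau}\kappa^{d+1-n_\tau}N_\tau(u,wc).
\]
By \eqref{eq:rec} we have $\sum_{c\in L_u}\Psi(c)\leq\kappa\Phi(v,w)<k/2$. So \ref{it:thick} gives a color $c$ with $(u,wc)\in\cA$ and $\Psi(c)<\frac12$, and we assign it to $u$. A trap with $wc\in B_\tau$ would contribute $1$ to $\Psi(c)$. Hence $wc$ is safe, and \ref{it:light} yields $\Phi(u,wc)\leq\Psi(c)+\frac12<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Throughout the proof $\ell$ is large, and all asymptotic estimates are uniform in the tree and its lists. Put
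\begin{gather*}
\Delta=\Bigl\lfloor\Bigl(\frac{\ell}{2000\log\ell}\Bigr)^{\ell}\Bigr\rfloor,\qquad
k=\Bigl\lfloor\frac{\ell}{\log\ell}\Bigr\rfloor,\qquad
\kappa=\frac k2,\qquad
\epsi=\frac{100}{k},\\
D=\ell\log\ell,\qquad M=\lceil\ell^{5/2}\rceil,\qquad j(m)=\lceil2\log m\rceil.
\end{gather*}
Note that $\Delta\ell\leq e^D$ and $D/\epsi\leq\ell^2/100$. Consequently,
\begin{equation}\label{eq:j}
j(m)(D+\epsi)\leq\epsi m/2\qquad\text{for all }m>M/2,
\end{equation}
and in particular $j(m)\leq m/2$ in this range.

Let $T$ be a rooted tree of maximum degree at most $\Delta$, with lists of size exactly $\ell$. Let $H$ be the largest depth of a vertex. We consider only words of length at most $H$ over the union of the lists. \emph{Mark} each nonempty word independently with probability $\epsi$.

For a word $w$ of length $n$ and $1\leq i<t\leq n$, let
\[
R_{i,t}(w)=w_1\ldots w_i\,w_nw_{n-1}\ldots w_t.
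\]
We say that $w$ is \emph{$(i,p)$-clear} if none of the words $R_{i,t}(w)$ with $i+p\leq t\leq n$ is marked. Let $I_n=\set{i\in[n]: i>n-M}$. An index $i\in I_n$ is \emph{open} in $w$ if $w$ is $(i,2)$-clear. The word $w$ is \emph{tidy} if the blocks $w_tw_{t+1}w_{t+2}$, for $t\in I_n$ and $t\leq n-2$, are pairwise distinct.

We now define the traps. For integers $i,p\geq1$ and $m\geq0$, a word has \emph{shape} $(i,p,m)$ if it equals $hxyx$ with $\norm{h}=i-1$, $\norm{x}=p$ and $\norm{y}=m$. Each shape with $i-1+2p+m\leq H$ gives one trap $\tau$, with $n_\tau=i-1+2p+m$. It is of one of three kinds.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1mm,topsep=1.5mm]
\item The trap is \emph{plain} if $p>m$, or if $p\geq3$ and $p+m\leq M$. Then $B_\tau$ consists of all words of this shape, and $s_\tau=n_\tau-p$.
\item The trap is \emph{short} if $p\leq m$, $p\leq2$ and $p+m\leq M$. Then $B_\tau$ consists of the words $hxyx$ of this shape for which $hxy$ is $(i,p)$-clear, and $s_\tau=n_\tau-p$.
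\item The trap is \emph{long} if $p\leq m$ and $p+m>M$, so that $m>M/2$. Then $B_\tau$ is defined as for short traps, and $s_\tau=n_\tau-p-j(m)$.
\end{enumerate}
A fourth kind serves to limit the number of short traps that matter at any one time.
\begin{enumerate}[label=\textup{(\alph*)},start=4,topsep=1.5mm]
\item For each $4\leq n\leq H$ there is a \emph{crowd} trap $\tau$ with $n_\tau=n$ and $s_\tau=n-3$. Here $B_\tau$ consists of the tidy words of length $n$ with more than $k/10$ open indices.
\end{enumerate}
Observe that the sets $B_\tau$ may depend on the marks, but the numbers $s_\tau$ and $n_\tau$ do not.

\begin{claim}\label{cl:enough}
A coloring in which the word of every vertex is safe and unmarked is nonrepetitive.
\end{claim}

\begin{proof}
Suppose that the colors along a path $v_1\ldots v_{2r}$ form a repetition. Let $v_{m+1}$ be the vertex of this path closest to the root, and let $i$ be its depth. Reversing the path if necessary, we may assume that $m<r$. Put $p=r-m$ and write the color sequence of the path as $yxyx$, with $\norm{y}=m$ and $\norm{x}=p$. Then the word of $v_{2r}$ is $hxyx$ for some $h$ of length $i-1$, and the word of $v_1$ is $hx_1\overline{y}$. The words $R_{i,t}(hxy)$ with $t\geq i+p$ are exactly the words of $v_1,\ldots,v_m$, so they are unmarked. Thus $hxy$ is $(i,p)$-clear. Hence the word of $v_{2r}$ lies in the trap of shape $(i,p,m)$, whatever its kind, which is a contradiction.
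\end{proof}

\begin{claim}\label{cl:open}
A safe word has at most $k/10$ open indices.
\end{claim}

\begin{proof}
This is trivial for words of length at most $3$. For a longer safe word $w$, the crowd traps reduce the claim to showing that $w$ is tidy. Suppose that equal blocks of length $3$ start at $t$ and $t+g$, where $0<g<M$. If $g\geq3$, then a prefix of $w$ has shape $(t,3,g-3)$. If $g\leq2$, then a prefix of $w$ has shape $(t,g,0)$. Both shapes give plain traps, so $w$ is not safe.
\end{proof}

The next two claims show that long traps and crowd traps are very unlikely to be dangerous at the depth where they start.

\begin{claim}\label{cl:long}
Let $\tau$ be a long trap of shape $(i,p,m)$, and let $(v,w)$ be a position with $\norm{w}=s_\tau$. Then $\PP\bigl(N_\tau(v,w)>\ell^2\bigr)\leq e^{-3mD}$.
\end{claim}

\begin{proof}
Let $j=j(m)$ and write $w=hxy'$, where $\norm{h}=i-1$, $\norm{x}=p$ and $\norm{y'}=m-j$. Let $Z$ be the set of words $z$ of length $j$ such that some position $(v',wz)$ extends $(v,w)$. Then $\norm{Z}\leq e^{jD}$.

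For $z\in Z$, let $E_z$ be the event that no word $hx_1\overline{z}\,g$ is marked, where $g$ ranges over the nonempty prefixes of $\overline{y'}$. This event has probability $(1-\epsi)^{m-j}$. Distinct $z$ involve disjoint sets of words, so the events $E_z$ are mutually independent.

Every word counted on the right of \eqref{eq:count} equals $wzx$ for some $z\in Z$ for which $E_z$ holds. Therefore $N_\tau(v,w)$ is at most the number of events $E_z$ that hold. By \eqref{eq:j}, the probability that at least $\ell^2$ of them hold is at most
\[
\bigl(\norm{Z}(1-\epsi)^{m-j}\bigr)^{\ell^2}\leq e^{-\epsi m\ell^2/2}\leq e^{-50mD}.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:crowd}
Let $\tau$ be a crowd trap, and let $(v,w)$ be a position with $\norm{w}=s_\tau$. Then $\PP\bigl(N_\tau(v,w)>\ell^{11/4}\bigr)\leq e^{-2MD}$.
\end{claim}

\begin{proof}
Let $n=n_\tau$, so that $\norm{w}=n-3$. We may assume that the blocks $w_tw_{t+1}w_{t+2}$ with $t\in I_n$ and $t\leq n-5$ are pairwise distinct. Otherwise no word of length $n$ starting with $w$ is tidy, and $N_\tau(v,w)=0$.

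For $i\in I_n$ and a word $z$ of length $3$, let $E_{i,z}$ be the event that none of the words
\[
R_{i,t}(wz)=w_1\ldots w_i\;\overline{z}\;w_{n-3}\ldots w_t,\qquad i+2\leq t\leq n-5,
\]
is marked. If $i$ is open in $wz$, then $E_{i,z}$ holds. Each displayed word determines the triple $(i,t,z)$. Indeed, its last three letters determine $t$, then its length determines $i$, and then $z$ can be read off. So all the events $E_{i,z}$ are mutually independent.

Let $X_z$ be the number of $i\in I_n$ for which $E_{i,z}$ holds. The variables $X_z$ are independent. Since $\PP(E_{i,z})=(1-\epsi)^{\max(0,n-i-6)}$, we have $\EE X_z\leq6+1/\epsi\leq k/50$. As $X_z$ is a sum of independent indicators,
\[
\PP(X_z>k/10)\leq e^{-k/10}\,\EE e^{X_z}\leq e^{-k/10+(e-1)k/50}\leq e^{-k/20}.
\]
If $wz\in B_\tau$, then $X_z>k/10$. Put $r=\lceil\ell^{11/4}\rceil$. By \eqref{eq:unfold}, if $N_\tau(v,w)>\ell^{11/4}$, then some $Y\in\cY_3(v)$ contains $r$ words $z$ with $X_z>k/10$. The probability of this is at most
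\[
\Delta^{1+\ell+\ell^2}\,\ell^{3r}\,e^{-kr/20}\leq\exp\bigl(2\ell^2D-kr/40\bigr)\leq e^{-2MD}.
\]
The last inequality holds because $kr$ has order $\ell^{15/4}/\log\ell$, whereas $(\ell^2+M)D$ has order $\ell^{7/2}\log\ell$.
\end{proof}

We charge each of these unlikely events to an earlier position. The \emph{anchor} $a_\tau$ is $i$ for a long trap of shape $(i,p,m)$, and it is $\min I_{n_\tau}$ for a crowd trap. We have $0\leq s_\tau-a_\tau\leq2m$ in the first case and $0\leq s_\tau-a_\tau\leq M$ in the second. In both cases, whether a word $w'$ belongs to $B_\tau$ depends only on the marks of words that start with $w'_{1..a_\tau}$.

Put $r_\tau=\ell^2$ for long traps and $r_\tau=\ell^{11/4}$ for crowd traps. A position $(v,w)$ is \emph{overloaded} if there are a long or crowd trap $\tau$ with $a_\tau=\norm{w}$, and a position $(v',w')$ extending $(v,w)$, such that $\norm{w'}=s_\tau$ and $N_\tau(v',w')>r_\tau$. This event depends only on the marks of words that start with $w$. A given anchor belongs to at most $M$ crowd traps, and to at most $m$ long traps for each $m>M/2$. By Claims \ref{cl:long} and \ref{cl:crowd}, a given position is therefore overloaded with probability at most
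\begin{equation}\label{eq:over}
\sum_{m>M/2}m\,e^{2mD}e^{-3mD}+Me^{MD}e^{-2MD}\leq\epsi.
\end{equation}

Working from the leaves up, we call a position $(v,w)$ \emph{alive} if
\begin{itemize}[noitemsep,topsep=1.5mm]
\item $w$ is unmarked,
\item $(v,w)$ is not overloaded, and
\item for every child $u$ of $v$, the position $(u,wc)$ is alive for at least $k$ colors $c\in L_u$.
\end{itemize}
All other positions are \emph{dead}. By induction, whether $(v,w)$ is dead depends only on the marks of words that start with $w$.

\begin{claim}\label{cl:dead}
Every position is dead with probability at most $3\epsi$.
\end{claim}

\begin{proof}
We use induction from the leaves up. By \eqref{eq:over}, the probability that one of the first two conditions fails is at most $2\epsi$.

Fix a child $u$ of $v$. For distinct $c\in L_u$, the events that $(u,wc)$ is dead depend on the marks of disjoint sets of words, so they are mutually independent. By induction, each has probability at most $3\epsi$. The third condition can fail at $u$ only if $\ell-k+1$ of these events hold. We have $(3\epsi)^{-k}\leq\ell^k\leq e^\ell$ and $6e\epsi\leq1700\log\ell/\ell$. Hence the third condition fails with probability at most
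\[
\Delta\,2^\ell(3\epsi)^{\ell-k+1}\leq3\epsi\,\Delta\,(6e\epsi)^\ell\leq3\epsi\Bigl(\frac{1700}{2000}\Bigr)^{\ell}\leq\epsi.\qedhere
\]
\end{proof}

As $3\epsi<1$, we can fix the marks so that some position at the root is alive. Let $\cA$ be the set of positions $(v,w)$ such that $(v,w)$ and all the positions it extends are alive. Then $\cA$ contains a position at the root and satisfies condition \ref{it:thick} of Lemma \ref{lem:greedy}.

To check condition \ref{it:light}, let $(v,w)\in\cA$ with $w$ safe, and put $d=\norm{w}$. We bound the contribution of each kind of trap with $s_\tau=d$. Note that for each pair $(p,m)$, at most one shape $(i,p,m)$ gives such a trap.

For a plain trap, at most one word of $B_\tau$ starts with $w$. So $N_\tau(v,w)\leq1$ by \eqref{eq:count}, and plain traps contribute at most
\[
\sum_{p\geq1}p\,\kappa^{-p}+M\sum_{p\geq3}\kappa^{-p}=o(1).
\]

For a short trap we have $N_\tau(v,w)\leq1$ in the same way, and $N_\tau(v,w)=0$ unless $w$ is $(i,p)$-clear. In that case $i$ is open in $w$, because $p\leq2$ and $i=d+1-(p+m)\in I_d$. The values of $i$ and $p$ determine $m$. By Claim \ref{cl:open}, short traps contribute at most
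\[
\frac{k}{10}\bigl(\kappa^{-1}+\kappa^{-2}\bigr)=\frac15+o(1).
\]

For a long or crowd trap, $(v,w)$ extends a position of depth $a_\tau$. That position is alive and hence not overloaded, so $N_\tau(v,w)\leq r_\tau$. Since $\kappa^{-j(m)}\leq m^{-2}$, these traps contribute at most
\[
\ell^2\sum_{p\geq1}\kappa^{-p}\sum_{m>M/2}m^{-2}+\ell^{11/4}\kappa^{-3}=o(1).
\]

The total is at most $\frac12$ for large $\ell$, so Lemma \ref{lem:greedy} applies. In the resulting coloring the word of every vertex is safe, and it is unmarked because its position is alive. By Claim \ref{cl:enough}, this coloring is nonrepetitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\ell$ be large. The colors will be the elements of $[q]$. Put
\[
q=\ell^4,\qquad W=2\ell+2,\qquad b=\frac{100\,\ell}{\log\ell},\qquad b_t=b^{1+t/\ell}\quad(0\leq t<\ell).
\]
Since $b\leq b_t\leq\ell^2$, we can fix for each $t$ a partition $\cP_t$ of $[q]$ into at most $2q/(\ell b_t)$ parts, each of size at most $\ell b_t$.

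A color is \emph{recent} in a word $w$ if it occurs among the last $W$ letters of $w$ (or anywhere in $w$, if $\norm{w}<W$). Let $\cL(w)$ be the family of all $\ell$-element sets that can be written as a disjoint union $S\cup F$, where the colors in $S$ are recent in $w$, and $F$ is either empty or contained in a part of $\cP_{\norm{S}}$. Taking $S=\emptyset$ shows that $\cL(w)$ is nonempty.

There are at most $2^W$ choices of $S$. If $\norm{S}=t<\ell$, then the number of choices of $F$ is at most
\[
q\,\frac{(\ell b_t)^{\ell-t}}{(\ell-t)!}\leq q\,e^\ell\,b^{(1+t/\ell)(\ell-t)}\leq q\,(eb)^\ell.
\]
Thus $\norm{\cL(w)}\leq4q\,(4eb)^\ell$.

We build a tree $T$ in which every vertex carries a list and a word, called its \emph{record}. The root has the list $[\ell]$ and the empty record. A vertex whose record $r$ has length at most $\ell W$ receives, for each $c\in[q]$ and each $A\in\cL(rc)$, a child with record $rc$ and list $A$. The remaining vertices are leaves. The maximum degree of $T$ is at most
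\[
1+4q^2(4eb)^\ell\leq(20b)^\ell=\Bigl(\frac{2000\,\ell}{\log\ell}\Bigr)^{\ell}.
\]

Suppose that $T$ has a nonrepetitive coloring chosen from these lists. Call the root \emph{honest}, and call any other vertex honest if its record is the word of its parent. Let $v$ be an honest vertex that is not a leaf, and let $w$ be its word. Then every member of $\cL(w)$ is the list of an honest child of $v$. Let $Q(v)$ be the set of colors that appear on no honest child of $v$. Let $S(v)$ be the set of colors in $Q(v)$ that are recent in $w$, and put $t(v)=\norm{S(v)}$. Finally, put $\delta_t=2/b_t$ for $0\leq t<\ell$, and $\delta_\ell=0$.

\begin{claim}\label{cl:missing}
For every honest vertex $v$ that is not a leaf, $t(v)<\ell$ and $\norm{Q(v)}\leq\delta_{t(v)}\,q$.
\end{claim}

\begin{proof}
Each honest child takes a color from its list, so no member of $\cL(w)$ is contained in $Q(v)$. Taking $F=\emptyset$ shows that $t=t(v)<\ell$. Taking $S=S(v)$ shows that each part of $\cP_t$ contains fewer than $\ell-t$ colors of $Q(v)\setminus S(v)$, and hence fewer than $\ell$ colors of $Q(v)$. Summing over the parts gives $\norm{Q(v)}\leq2q/b_t$.
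\end{proof}

To each word $u$ over $[q]$ of length at most $\ell W+1$ we assign an honest vertex $v(u)$ of depth $\norm{u}+1$. The empty word gets the root. If $v(u)$ has an honest child of color $c$, we fix one such child as $v(uc)$. Otherwise we fix any honest child of $v(u)$ as $v(uc)$, and we call the word $uc$ a \emph{miss}.

Let $\eta_n$ be the probability that a uniformly random word of length $n$ is a miss. For $W\leq n\leq\ell W$ put
\[
\mu_n=\max\set{\eta_d: n-W<d\leq n}.
\]
Claim \ref{cl:missing} says that misses are rare when $t(v)$ is large. The next claim says, conversely, that $t(v)$ is usually large when misses are rare.

\begin{claim}\label{cl:threats}
Let $W\leq n\leq\ell W$, and let $u$ be a uniformly random word of length $n$. Then for every $s\in[\ell]$,
\[
\PP\bigl(t(v(u))<s\bigr)\leq14s\mu_n+\frac{1}{15\ell}.
\]
\end{claim}

\begin{proof}
Consider the $2s$ indices $i$ with $n-2s-1\leq i\leq n-2$. They all exceed $n-W$. For each of them let
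\[
u^{(i)}=u_1\ldots u_i\,u_nu_{n-1}\ldots u_{i+1},
\]
which is again a uniformly random word of length $n$. Call $i$ \emph{good} if no word $u_{1..d}$ with $i\leq d\leq n$ is a miss, and no word $u^{(i)}_{1..d}$ with $i<d\leq n$ is a miss. This involves $2(n-i)+1\leq7s$ words, and each is a miss with probability at most $\mu_n$. So the expected number of indices that are not good is at most $14s^2\mu_n$. By Markov's inequality, the probability that fewer than $s$ indices are good is at most $14s\mu_n$.

The probability that the last $W$ letters of $u$ are not all distinct is at most $\binom{W}{2}/q\leq\frac1{15\ell}$. It now suffices to show that if these letters are distinct, then $u_i\in S(v(u))$ for every good $i$.

Let $i$ be good. The vertex $v(u_{1..i})$ has color $u_i$, so this color is recent in the word of $v(u)$. Suppose that some child $z$ of $v(u)$ has color $u_i$. Consider the walk
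\[
v(u^{(i)}_{1..n}),\ \ldots,\ v(u^{(i)}_{1..i+1}),\ v(u_{1..i}),\ v(u_{1..i+1}),\ \ldots,\ v(u_{1..n}),\ z.
\]
It climbs to $v(u_{1..i})$ and then descends. The two children of $v(u_{1..i})$ on it have the colors $u_n$ and $u_{i+1}$, which differ because $i+1<n$. So the walk is a simple path. Its color sequence is
\[
u_{i+1}\ldots u_n\,u_i\;u_{i+1}\ldots u_n\,u_i,
\]
a repetition. This contradiction shows that $u_i\in Q(v(u))$, and hence $u_i\in S(v(u))$.
\end{proof}

Let $W\leq n\leq\ell W$. By Claim \ref{cl:missing} we always have $t(v(u))<\ell$. Hence Claim \ref{cl:threats} with $s=\ell$ gives $14\ell\mu_n\geq1-\frac1{15\ell}\geq\frac{14}{15}$, that is,
\begin{equation}\label{eq:mu}
\mu_n\geq\frac1{15\ell}.
\end{equation}
So the bound in Claim \ref{cl:threats} is at most $15s\mu_n$ for every $s\in[\ell]$. A word $uc$ is a miss exactly when $c\in Q(v(u))$. Using Claim \ref{cl:missing} and the fact that $\delta_t$ is decreasing, we obtain
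\begin{align*}
\eta_{n+1}\leq\EE\,\delta_{t(v(u))}
&=\sum_{s=1}^{\ell}(\delta_{s-1}-\delta_s)\,\PP\bigl(t(v(u))<s\bigr)\\
&\leq15\mu_n\sum_{s=1}^{\ell}s(\delta_{s-1}-\delta_s)
=15\mu_n\sum_{t=0}^{\ell-1}\delta_t.
\end{align*}
For large $\ell$,
\[
\sum_{t=0}^{\ell-1}\delta_t\leq\frac{2}{b\,(1-b^{-1/\ell})}=(1+o(1))\frac{2\ell}{b\log b}=\frac{1+o(1)}{50}\leq\frac1{30}.
\]
Thus $\eta_{n+1}\leq\mu_n/2$ for all $W\leq n\leq\ell W$. It follows that $\mu_n$ is nonincreasing, and that $\mu_{n+W}\leq\mu_n/2$ whenever $n+W\leq\ell W$. Therefore $\mu_{\ell W}\leq2^{1-\ell}$, which contradicts \eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:upper} the number $\ell=\Pi(\Delta)$ is finite, and by Theorem \ref{thm:lower} it tends to infinity with $\Delta$. Applying the former to $\ell-1$ and the latter to $\ell$, we get for large $\Delta$
\[
\Bigl(\frac{\ell-1}{2000\log(\ell-1)}\Bigr)^{\ell-1}<\Delta<\Bigl(\frac{2000\,\ell}{\log\ell}\Bigr)^{\ell}.
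\]
Hence
\begin{equation}\label{eq:final}
\log\Delta=\ell\,\bigl(\log\ell-\log\log\ell+O(1)\bigr).
\end{equation}
Taking logarithms gives $\log\log\Delta=\log\ell+\log\log\ell+o(1)$, and then $\log\log\log\Delta=\log\log\ell+o(1)$. So the expression in parentheses in \eqref{eq:final} equals $\log\log\Delta-2\log\log\log\Delta+O(1)$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABST20}
N.~Alon, O.~Ben-Eliezer, C.~Shangguan, and I.~Tamo.
The hat guessing number of graphs.
\emph{J. Combin. Theory Ser. B}, 144:119--149, 2020.

\bibitem{AGHR02}
N.~Alon, J.~Grytczuk, M.~Ha{\l}uszczak, and O.~Riordan.
Nonrepetitive colorings of graphs.
\emph{Random Structures Algorithms}, 21:336--346, 2002.

\bibitem{BGKNP07}
B.~Bre\v{s}ar, J.~Grytczuk, S.~Klav\v{z}ar, S.~Niwczyk, and I.~Peterin.
Nonrepetitive colorings of trees.
\emph{Discrete Math.}, 307:163--172, 2007.

\bibitem{BHKL08}
S.~Butler, M.~T. Hajiaghayi, R.~D. Kleinberg, and T.~Leighton.
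Hat guessing games.
\emph{SIAM J. Discrete Math.}, 22:592--605, 2008.

\bibitem{DEJWW20}
V.~Dujmovi\'c, L.~Esperet, G.~Joret, B.~Walczak, and D.~R. Wood.
Planar graphs have bounded nonrepetitive chromatic number.
\emph{Adv. Comb.}, 2020:5, 2020.

\bibitem{DJKW}
V.~Dujmovi\'c, G.~Joret, J.~Kozik, and D.~R. Wood.
Nonrepetitive colouring via entropy compression.
\emph{Combinatorica}, 36:661--686, 2016.

\bibitem{FOOZ11}
F.~Fiorenzi, P.~Ochem, P.~Ossona de Mendez, and X.~Zhu.
Thue choosability of trees.
\emph{Discrete Appl. Math.}, 159:2045--2049, 2011.

\bibitem{GJKM16}
A.~G\k{a}gol, G.~Joret, J.~Kozik, and P.~Micek.
Pathwidth and nonrepetitive list coloring.
\emph{Electron. J. Combin.}, 23(4):P4.40, 2016.

\bibitem{GKM}
J.~Grytczuk, J.~Kozik, and P.~Micek.
New approach to nonrepetitive sequences.
\emph{Random Structures Algorithms}, 42:214--225, 2013.

\bibitem{GPZ}
J.~Grytczuk, J.~Przyby{\l}o, and X.~Zhu.
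Nonrepetitive list colourings of paths.
\emph{Random Structures Algorithms}, 38:162--173, 2011.

\bibitem{KM13}
J.~Kozik and P.~Micek.
Nonrepetitive choice number of trees.
\emph{SIAM J. Discrete Math.}, 27:436--446, 2013. arXiv:1207.5155.

\bibitem{KP08}
A.~K\"undgen and M.~J. Pelsmajer.
Nonrepetitive colorings of graphs of bounded tree-width.
\emph{Discrete Math.}, 308:4473--4478, 2008.

\bibitem{Mil12}
J.~S. Miller.
Two notes on subshifts.
\emph{Proc. Amer. Math. Soc.}, 140:1617--1622, 2012.

\bibitem{Ros26}
M.~Rosenfeld.
Avoiding squares over words with lists of size three.
arXiv:2611.26768, 2026.

\bibitem{RS25}
M.~Rosenfeld and A.~Shen.
Local obstructions in sequences revisited.
arXiv:2503.20529, 2025.

\bibitem{Thu06}
A.~Thue.
\"Uber unendliche Zeichenreihen.
\emph{Norske Vid. Selsk. Skr. I Mat. Nat. Kl. Christiania}, 7:1--22, 1906.

\bibitem{Woo21}
D.~R. Wood.
Nonrepetitive graph colouring.
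\emph{Electron. J. Combin.}, Dynamic Survey DS24, 2021.

\end{thebibliography}
\end{document}
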